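\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introtheorem}{Main Theorem}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Cubical groups that are not weakly systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Osajda's conjecture that some CAT(0) cubical groups are not weakly systolic. We show that a graph whose balls are uniformly quasiconvex contains no $3$-dimensional quasiflat, and we deduce that $\Z^3$ is not a subgroup of any weakly systolic group. We also show that a weakly systolic group contains no odd cycle of commuting non-amenable subgroups. This yields a $2$-dimensional right-angled Artin group on ten generators which has no weakly systolic, and in particular no systolic, subgroup of finite index. Both obstructions apply to every group acting geometrically on a graph with convex balls.
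\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A connected graph has \textit{convex balls} if every geodesic joining two vertices of a ball stays in that ball. A group acting geometrically on such a graph is called a \textit{CB-group}. The main examples are the systolic groups of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06} and, more generally, the weakly systolic groups of Osajda \cite{Osa13}. In this article, we determine which normed spaces can appear at large scale in a graph with convex balls, and we restrict the ways in which they can be attached to one another. As a consequence, many familiar groups acting on CAT(0) cube complexes are not weakly systolic.

A flag simplicial complex is \textit{weakly systolic} if, for every vertex $p$, every $r \ge 0$ and every simplex $\sigma$ in the sphere of radius $r+1$ about $p$, the vertices of the ball of radius $r$ about $p$ that are adjacent to all vertices of $\sigma$ span a non-empty simplex. A group is weakly systolic if it acts geometrically on such a complex. This notion arose from the problem of finding one theory of combinatorial nonpositive curvature that covers both systolic groups and CAT(0) cubical groups. Osajda showed that it covers all systolic groups, as well as all groups acting geometrically on a CAT(0) cube complex whose links have no induced $4$-cycles. He conjectured that some CAT(0) cubical groups are nevertheless not weakly systolic \cite[Section~1.3]{Osa13}.

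We prove this conjecture in two ways. The first obstruction bounds the dimension of flats. It needs only that balls be \textit{uniformly quasiconvex}, meaning that there is a constant $K$ such that every geodesic joining two vertices of a ball stays in the $K$-neighborhood of that ball. The second obstruction is one of parity, and it already appears for square complexes.

\begin{introtheorem}[Theorem \ref{thm:quasiflats}, Corollary \ref{cor:abelian} and Theorem \ref{thm:nonamenable}]
\leavevmode
\begin{enumerate}
\item There is no quasi-isometric embedding of $\Z^3$ into a graph with uniformly quasiconvex balls. No CB-group, and in particular no weakly systolic group, contains $\Z^3$.
\item Let $G$ act properly on a bounded-degree graph with convex balls. Let $H_1, \dots, H_n$, with $n \ge 3$, be non-amenable subgroups of $G$ such that $H_i$ commutes with $H_{i+1}$ for every $i$ modulo $n$. Then $n$ is even.
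\end{enumerate}
\end{introtheorem}

Both parts rest on the fact that lengths of paths in a graph are integers. If balls are convex, a path which leaves a ball, reaches distance $h$ from it and then returns must be longer than a geodesic by at least $h$. This inequality survives rescaling, and the only normed space of dimension at least two which satisfies it is the plane whose unit ball is a regular hexagon. For part (2), we use random walks on $H_i$ and $H_{i+1}$ to produce a hexagonal plane that is symmetric in both coordinate axes. Exactly one of the two axes passes through vertices of the hexagon, and we show that two such planes which share an axis agree on its type.

For systolic groups, the absence of $\Z^3$ is known. It follows from asphericity properties of systolic complexes at large scale and at infinity, which rule out the fundamental groups of all closed nonpositively curved manifolds of dimension at least three \cite{JS07, Osa07}. These methods were extended in \cite{Osa13, OS15} to weakly systolic complexes satisfying an additional condition on links. They cannot be extended to all weakly systolic groups, since the reflection groups of the compact right-angled polyhedra in $\mathbb{H}^3$ and $\mathbb{H}^4$ are weakly systolic. For general CB-groups, Chalopin, Chepoi and Giocanti proved biautomaticity \cite{CCG}, a property that $\Z^3$ has.

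In dimension two, Elsner proved a flat torus theorem for systolic complexes \cite{Els09}, and Przytycki and Schwer showed that the $(2,4,4)$ triangle group is not systolic \cite{PS16}. The work closest to part (2) is that of Elsner and Przytycki \cite{EP13}. They proved that fundamental groups of compact nonpositively curved VH-complexes are systolic, and they constructed a nonpositively curved square complex whose fundamental group is not virtually systolic. The idea of setting the two kinds of symmetry axes of a hexagonal flat against each other is theirs.

\subsection{Applications}
Part (1) applies to any group containing $\Z^3$. Thus no CB-group contains a right-angled Artin group of dimension at least three, a braid group on at least four strands, or the mapping class group of a closed orientable surface of genus at least two. The description of $2$-dimensional flats shows that no CB-group contains the $(2,4,4)$ triangle group either (see Example~\ref{ex:244}).

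Part (2) gives examples that are torsion-free and $2$-dimensional, and which persist in subgroups of finite index. The graph product of non-abelian free groups of finite rank over a finite graph $\Gamma$ is systolic when $\Gamma$ is bipartite, by \cite{EP13}. We show that for every other $\Gamma$ it does not even virtually embed in a CB-group (see Corollary~\ref{cor:raag}). When $\Gamma$ is a $5$-cycle, we obtain a $2$-dimensional right-angled Artin group that is not virtually weakly systolic. In contrast, Huang and Osajda showed that many $2$-dimensional Artin groups, including all those of large type, are systolic \cite{HO20}. Right-angled Coxeter examples are given in Examples~\ref{ex:squares} and~\ref{ex:pentagon}.

All of our obstructions are detected in asymptotic cones, so they give no information about hyperbolic groups.

\section{Background} \label{sec:background}

\subsection{Graphs with convex balls}
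The graphs on which groups act in this article are connected and simplicial. We identify such a graph $X$ with its vertex set, equipped with the path metric $d$, and we write $B_r(p)$ for the closed ball of radius $r$ about $p$. An action on $X$ is by automorphisms, and it is \textit{proper} if vertex stabilizers are finite. A graph admitting a geometric (that is, proper and cocompact) action has bounded degree.

Let $K \ge 0$ be an integer. We say that $X$ has \textit{$K$-quasiconvex balls} if, for every vertex $p$ and every integer $r \ge 0$, each geodesic with endpoints in $B_r(p)$ lies in $B_{r+K}(p)$. Every hyperbolic graph has this property for some $K$. The case $K=0$ is that of convex balls, first studied in \cite{SC83, FJ87}. The $1$-skeleton of a weakly systolic complex has convex balls \cite{Osa13, CO15}, and this is the only fact about weakly systolic complexes that we use.

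We need the following two results of Chalopin, Chepoi and Giocanti.

\begin{thm}[{\cite{CCG}}] \label{thm:ccg}
Let $X$ be a locally finite graph with convex balls.
\begin{enumerate}
\item \label{thm:ccg_fftp} Every non-geodesic path in $X$ lies in the $2$-neighborhood of a strictly shorter path with the same endpoints.
\item \label{thm:ccg_biautomatic} Every group acting geometrically on $X$ is biautomatic.
\end{enumerate}
\end{thm}

Finitely generated abelian subgroups of biautomatic groups are undistorted (see \cite{GS91} or \cite[III.$\Gamma$.4.10]{BH}). By (\ref{thm:ccg_biautomatic}), the same holds in CB-groups.

A graph is \textit{chordal} if it has no induced cycle of length at least four. By a theorem of Brinkmann, Koolen and Moulton \cite{BKM}, any four vertices of a finite connected chordal graph satisfy
\begin{equation} \label{eq:chordal}
d(x,y) + d(z,z') \le \max\{ d(x,z) + d(y,z'),\ d(x,z') + d(y,z) \} + 2.
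\end{equation}

\subsection{Asymptotic cones and normed spaces}
Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$, vertices $o_k \in X$ and positive numbers $r_k \to \infty$. The corresponding \textit{asymptotic cone} of $X$ consists of the sequences $(x_k)$ for which $d(o_k,x_k)/r_k$ is bounded. The distance from $(x_k)$ to $(y_k)$ is $\lim_\omega d(x_k,y_k)/r_k$, and sequences at distance zero are identified. A quasi-isometric embedding $\Z^n \to X$ induces a bi-Lipschitz embedding of $\R^n$ into an asymptotic cone of $X$.

As in \cite{Kle99}, we pass from bi-Lipschitz embeddings to norms using Kirchheim's differentiation theorem.

\begin{thm}[{\cite{Kir94}}] \label{thm:kirchheim}
Let $\phi$ be a Lipschitz map from $\R^n$ to a metric space. For almost every $z \in \R^n$, there is a seminorm $N$ on $\R^n$ such that, for all $v, w \in \R^n$,
\[ \lim_{t \to 0^+} \frac{d(\phi(z+tv), \phi(z+tw))}{t} = N(v-w). \]
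\end{thm}

A norm on a plane is \textit{hexagonal} if it equals $\max\{|f|, |g|, |f+g|\}$ for some basis $f, g$ of the dual plane. Equivalently, its unit ball is a linear image of a regular hexagon. The linear isometries of a hexagonal norm form a dihedral group of order twelve.

\section{The detour inequality} \label{sec:detour}

Given $\lambda \ge 1$, we say that a metric space satisfies the \textit{$\lambda$-detour inequality} if
\begin{equation} \label{eq:detour}
d(p,m) \le \max\{d(p,x), d(p,y)\} + \lambda \bigl( d(x,m) + d(m,y) - d(x,y) \bigr)
\end{equation}
for all points $p, x, y, m$. This condition passes to subspaces, to rescalings and to pointwise limits of metrics. It is related to convexity of balls as follows.

\begin{lemma} \label{lem:detour}
If a graph $X$ has $K$-quasiconvex balls, then every asymptotic cone of $X$ satisfies the $(K+1)$-detour inequality.
\end{lemma}

\begin{proof}
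Fix vertices $p, x, y$, and let $r = \max\{d(p,x), d(p,y)\}$. We show by induction on the integer $e \ge 0$ that every path $\gamma$ from $x$ to $y$ of length at most $d(x,y) + e$ lies in $B_{s+K}(p)$, where $s = r + (K+1)e$.

For $e=0$ this is the hypothesis on $X$. Let $e \ge 1$, and suppose that $\gamma$ visits a vertex outside $B_{s+K}(p)$. Since $x, y \in B_s(p)$, this visit occurs on a subpath whose endpoints are both at distance exactly $s$ from $p$. That subpath is not a geodesic. Replacing it by a geodesic gives a path from $x$ to $y$, of length at most $d(x,y) + e-1$, which still contains a vertex at distance $s$ from $p$. By induction, however, the new path lies in the ball about $p$ of radius $r + (K+1)(e-1) + K = s-1$. This is a contradiction.

Now take $\gamma$ to be a geodesic from $x$ to a vertex $m$, followed by a geodesic from $m$ to $y$. We obtain \eqref{eq:detour} in $X$ with $\lambda = K+1$, up to an additive error of $K$. The error disappears in an asymptotic cone.
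\end{proof}

The main result of this section is that very few normed spaces satisfy a detour inequality.

\begin{thm} \label{thm:norms}
Let $V$ be a finite-dimensional real normed space satisfying the $\lambda$-detour inequality. Then $\dim V \le 2$. If $\lambda = 1$ and $\dim V = 2$, then the norm is hexagonal.
\end{thm}

\begin{proof}
By passing to a subspace, we may assume that $\dim V$ is $2$ or $3$. Let $\F \subset V^*$ be the set of derivatives of the norm at its points of differentiability. Then $\F = -\F$, and each element of $\F$ has dual norm one. Since a convex function is differentiable on a dense set, $\|v\| = \sup_{f \in \F} f(v)$ for all $v \in V$. We begin with two claims about $\F$.

\begin{claim} \label{claim:crease}
If $f \in \F$, $u \in \ker f$ and $v \in V$, then
\[ \|u+v\| + \|u-v\| - 2\|u\| \ge |f(v)|/\lambda. \]
In particular, the norm is not differentiable at any point of $\ker f$.
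\end{claim}

\begin{proof}
Let $f$ be the derivative of the norm at $w$. For each $z \in V$, we have $\|z + Rw\| - R\|w\| \to f(z)$ as $R \to \infty$. Apply \eqref{eq:detour} with $p = -Rw$, $x = -u$, $y = u$ and $m = v$, subtract $R\|w\|$ from both sides, and let $R \to \infty$. As $f(u) = 0$, this gives
\[ f(v) \le \lambda \bigl( \|u+v\| + \|u-v\| - 2\|u\| \bigr). \]
The right side is unchanged when $v$ is replaced by $-v$, so the inequality follows. If the norm were differentiable at $u$, the right side would be $o(\|v\|)$ as $v \to 0$, which is impossible because $f \ne 0$.
\end{proof}

\begin{claim} \label{claim:sum}
If $f_1, \dots, f_n \in \F$ are pairwise non-proportional, then every $v \in V$ satisfies $\sum_{i=1}^n |f_i(v)| \le 2 \lambda \|v\|$.
\end{claim}

\begin{proof}
We may discard those $f_i$ that vanish at $v$. The functionals $f_i/f_i(v)$ are then distinct, so there is some $w \in V$ for which the numbers $t_i = -f_i(w)/f_i(v)$ are distinct. The function $h(t) = \|w + tv\|$ is convex, and its one-sided derivatives lie between $-\|v\|$ and $\|v\|$. Since $w + t_i v \in \ker f_i$, Claim~\ref{claim:crease} gives
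\[ h(t_i + \epsilon) + h(t_i - \epsilon) - 2h(t_i) \ge \epsilon |f_i(v)|/\lambda \]
for all $\epsilon > 0$. Thus the derivative of $h$ jumps by at least $|f_i(v)|/\lambda$ at $t_i$. The sum of all its jumps is at most $2\|v\|$.
\end{proof}

Fix a basis $\{e_j\}$ of $V$. The quantity $\sum_j |f(e_j)|$ has a positive lower bound on the unit sphere of $V^*$. Summing Claim~\ref{claim:sum} over the basis therefore bounds $n$, and so $\F$ is finite. Write $\F = \{\pm f_1, \dots, \pm f_n\}$ with the $f_i$ pairwise non-proportional. Then $\|v\| = \max_i |f_i(v)|$, and in particular the $f_i$ span $V^*$.

For $f \in \F$, let
\[ C_f = \{ v \in V \mid f(v) > g(v) \text{ for all } g \in \F \setminus \{f\} \}. \]
This is an open convex cone on which the norm equals $f$. It is non-empty, as it contains any point at which the norm has derivative $f$. The union of these $2n$ cones is dense in $V$. Call a component of $V \setminus \bigcup_i \ker f_i$ a \textit{chamber}. By Claim~\ref{claim:crease}, each $C_f$ lies in a single chamber, and by density every chamber contains some $C_f$. Hence there are at most $2n$ chambers.

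Suppose that $\dim V = 3$. Then $n \ge 3$, and we may assume that $f_1, f_2, f_3$ are linearly independent. Their kernels divide $V$ into eight regions. Add the remaining kernels one at a time. Each new plane meets the earlier planes in at least two distinct lines, so it is divided into at least four sectors, and each sector cuts an existing region in two. There are thus at least $8 + 4(n-3) = 4n-4$ chambers. Since $4n - 4 > 2n$, we have a contradiction.

Finally, suppose that $\dim V = 2$ and $\lambda = 1$. The unit ball is a polygon with one side for each element of $\F$. At a vertex of this polygon, at least two of the functions $|f_i|$ equal $1$. By Claim~\ref{claim:sum}, exactly two do, and all the others vanish there. Two non-proportional functionals on a plane have no common non-zero root, so $n \le 3$. If $n = 2$, then the norm $\max\{|f_1|, |f_2|\}$ is differentiable at the non-zero points of $\ker f_1$, contrary to Claim~\ref{claim:crease}. Thus $n = 3$.

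Let $v$ and $w$ be the endpoints of the side on which $f_2 = 1$. They form a basis of $V$. At each of them one of $f_1, f_3$ vanishes, and it cannot be the same one at both. After exchanging $v$ and $w$ and changing the signs of $f_1$ and $f_3$ if necessary, we have $f_1(v) = f_3(w) = 1$ and $f_1(w) = f_3(v) = 0$. Therefore $f_2 = f_1 + f_3$, and the norm is hexagonal.
\end{proof}

\section{Quasiflats and abelian subgroups} \label{sec:flats}

In this section we prove part (1) of the Main Theorem. The next result requires neither a group action nor local finiteness.

\begin{thm} \label{thm:quasiflats}
Let $X$ be a graph with $K$-quasiconvex balls. Then no asymptotic cone of $X$ contains a bi-Lipschitz copy of a $3$-dimensional Euclidean ball. In particular, there is no quasi-isometric embedding $\Z^3 \to X$.
\end{thm}

\begin{proof}
Suppose that $\phi$ is a bi-Lipschitz embedding of a closed ball $B \subset \R^3$ into an asymptotic cone $Y$ of $X$. Extend $\phi$ to $\R^3$ by precomposing with the nearest-point projection to $B$, and apply Theorem~\ref{thm:kirchheim} at a point of the interior of $B$. The resulting seminorm $N$ is a norm, because $\phi$ is bi-Lipschitz on $B$. By Lemma~\ref{lem:detour}, $Y$ satisfies the $(K+1)$-detour inequality. Rescaling and passing to the limit, so does $(\R^3, N)$. This contradicts Theorem~\ref{thm:norms}.
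\end{proof}

\begin{remark}
One cannot replace quasi-isometric embeddings by coarse embeddings in Theorem~\ref{thm:quasiflats}. Horospheres give coarse embeddings of $\Z^3$ into the Cayley graph of a cocompact lattice in $\mathrm{Isom}(\mathbb{H}^4)$, and this graph has uniformly quasiconvex balls.
\end{remark}

Now let $G$ act geometrically on a graph $X$ with convex balls, fix a vertex $o$, and let $\tau(g) = \lim_k d(o, g^k o)/k$. The function $\tau$ is invariant under conjugation. Let $a, b$ be a basis of a subgroup $A \cong \Z^2$ of $G$. On $A$, the function $\tau$ is homogeneous and subadditive. As $A$ is undistorted, $\tau$ extends to a norm on $A \otimes \R = \R^2$. The map
\begin{equation} \label{eq:periodic}
(s,t) \mapsto \bigl( a^{\lfloor ks \rfloor} b^{\lfloor kt \rfloor} o \bigr)_{k}
\end{equation}
embeds this normed plane isometrically in the asymptotic cone with $o_k = o$ and $r_k = k$.

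\begin{cor} \label{cor:abelian}
Let $G$ be a CB-group.
\begin{enumerate}
\item The group $G$ has no subgroup isomorphic to $\Z^3$.
\item If $g \in G$ normalizes a subgroup $A \cong \Z^2$, then conjugation by $g$ is an automorphism of $A$ of order $1$, $2$, $3$ or $6$.
\end{enumerate}
\end{cor}

\begin{proof}
A subgroup isomorphic to $\Z^3$ would be undistorted in $G$. Its orbit map would then be a quasi-isometric embedding, which Theorem~\ref{thm:quasiflats} forbids. This proves (1).

By \eqref{eq:periodic}, Lemma~\ref{lem:detour} and Theorem~\ref{thm:norms}, the norm $\tau$ on $A \otimes \R$ is hexagonal. Conjugation by $g$ preserves $\tau$, so it belongs to a dihedral group of order twelve. This proves (2).
\end{proof}

As $\Z^3$ acts geometrically on the standard cubing of $\R^3$, part (1) of the corollary proves Osajda's conjecture. Part (2) gives a first example in dimension two.

\begin{example} \label{ex:244}
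The $(2,4,4)$ triangle group acts geometrically on the square tiling of the plane. It contains a rotation that acts on the translation subgroup with order four. By Corollary~\ref{cor:abelian}, it does not embed in any CB-group. It is, however, virtually systolic, since $\Z^2$ acts geometrically on the equilateral triangulation of the plane.
\end{example}

\section{Cycles of flats} \label{sec:cycles}

Throughout this section, $X$ is a locally finite graph with convex balls, and $Y$ is an asymptotic cone of $X$.

We call a norm $N$ on $\R^2$ \textit{symmetric} if $N(s,t) = N(|s|,|t|)$ for all $s$ and $t$. A \textit{cycle of symmetric flats} of length $n$ in $Y$ is a family of isometric embeddings $P_i \colon (\R^2, N_i) \to Y$, indexed by $i \in \Z/n\Z$, such that each $N_i$ is a symmetric norm and
\[ P_i(0,t) = P_{i+1}(t,0) \quad \text{for all } i \text{ and all } t \in \R. \]
Our goal is to show that every such cycle has even length (Theorem~\ref{thm:even}). We first study sets of midpoints in $X$ and in $Y$.

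Given vertices $p, q$ of $X$ at distance $\ell$, and $0 \le j \le \ell$, the $j$th \textit{slice} between $p$ and $q$ is the subgraph $S_j$ induced by $B_j(p) \cap B_{\ell-j}(q)$. Its vertices are at distance exactly $j$ from $p$ and exactly $\ell - j$ from $q$. Being an intersection of balls, $S_j$ is convex. Slices in systolic complexes are analyzed in \cite{BCGO}, where they are called level sets. We need the following fact for all graphs with convex balls.

\begin{lemma} \label{lem:slices}
Every slice in $X$ is chordal.
\end{lemma}

\begin{proof}
We use two consequences of convexity.
\begin{enumerate}
\item[(a)] If two distinct vertices of $S_j$ have a common neighbor outside $S_j$, then they are adjacent. Otherwise, a geodesic between them would leave $S_j$.
\item[(b)] The graph $X$ has no induced $4$-cycle. Otherwise, the ball of radius one about a vertex of the cycle would not be convex.
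\end{enumerate}

\begin{claim} \label{claim:edge}
If $j < \ell$, then any two adjacent vertices $x, y \in S_j$ have a common neighbor in $S_{j+1}$.
\end{claim}

\begin{proof}
It is enough to find neighbors $x'$ of $x$ and $y'$ of $y$ in $S_{j+1}$ with $d(x',y') \le 1$. Indeed, if $x' \ne y'$, then the $4$-cycle $x, y, y', x'$ has a diagonal by (b).

We argue by downward induction on $j$. Choose any neighbors $x'$ of $x$ and $y'$ of $y$ in $S_{j+1}$. If $j = \ell - 1$, then $x' = y' = q$. In general, the path $x', x, y, y'$ leaves $S_{j+1}$, so $d(x',y') \le 2$. Suppose that $d(x',y') = 2$, and let $c$ be a common neighbor of $x'$ and $y'$. Then $c \in S_{j+1}$ by convexity. By induction, there are vertices $a, b \in S_{j+2}$ such that $a$ is adjacent to $x'$ and $c$, and $b$ is adjacent to $c$ and $y'$.

As $d(x',y') = 2$, property (a) shows that $b$ is not adjacent to $x'$. Thus $a \ne b$, and (a) shows that $a$ and $b$ are adjacent. It follows that $x', a, b$ is a geodesic. Its endpoints lie in $B_2(y)$, so $a \in B_2(y)$. Since $y \in S_j$ and $a \in S_{j+2}$, these two vertices have a common neighbor $y'' \in S_{j+1}$. Both $x'$ and $y''$ are adjacent to $a$, so $d(x', y'') \le 1$ by (a). The pair $x', y''$ is as required.
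\end{proof}

Call a periodic sequence of vertices $(x_i)_{i \in \Z}$ \textit{taut} if $d(x_i, x_{i+1}) = 1$ and $d(x_i, x_{i+2}) = 2$ for all $i$. An induced cycle of length at least four gives a taut sequence. Since $S_\ell$ is a single vertex, it suffices to show that a taut sequence in $S_j$, with $j < \ell$, produces one in $S_{j+1}$.

Let $(x_i)$ be taut in $S_j$. By Claim~\ref{claim:edge}, there is a periodic sequence $(a_i)$ in $S_{j+1}$ with $a_i$ adjacent to $x_i$ and $x_{i+1}$. By (a), the vertex $a_i$ is adjacent to neither $x_{i-1}$ nor $x_{i+2}$. In particular, $a_i$ differs from $a_{i+1}$ and from $a_{i+2}$. The vertices $a_i$ and $a_{i+1}$ share the neighbor $x_{i+1}$, so they are adjacent by (a). If $a_i$ were adjacent to $a_{i+2}$, then $a_i, x_{i+1}, x_{i+2}, a_{i+2}$ would be an induced $4$-cycle, contrary to (b). Hence $(a_i)$ is taut.
\end{proof}

A \textit{midpoint} of $p, q \in Y$ is a point at distance $d(p,q)/2$ from both.

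\begin{lemma} \label{lem:midpoints}
If $x, y, z, z'$ are midpoints of the same pair of points $p, q \in Y$, then
\[ d(x,y) + d(z,z') \le \max\{ d(x,z) + d(y,z'),\ d(x,z') + d(y,z) \}. \]
\end{lemma}

\begin{proof}
Represent $p$, $q$ and $x$ by sequences $(p_k)$, $(q_k)$ and $(x_k)$. Let $\ell_k = d(p_k,q_k)$, and let $M_k$ be the slice between $p_k$ and $q_k$ of index $\lfloor \ell_k/2 \rfloor$. We write $o(r_k)$ for a quantity whose ratio to $r_k$ has $\omega$-limit zero.

As $x$ is a midpoint, the integer $e_k = d(p_k,x_k) + d(x_k,q_k) - \ell_k$ is $o(r_k)$. Start with a path of length $\ell_k + e_k$ from $p_k$ to $q_k$ through $x_k$. After at most $e_k$ applications of Theorem~\ref{thm:ccg}(\ref{thm:ccg_fftp}), we obtain a geodesic from $p_k$ to $q_k$ containing a vertex within $2e_k$ of $x_k$. This vertex is at distance $\ell_k/2 + o(r_k)$ from $p_k$. Moving along the geodesic, we find that $d(x_k, M_k) = o(r_k)$.

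Thus $x$ is represented by a sequence of vertices of the slices $M_k$, and the same holds for $y$, $z$ and $z'$. Each $M_k$ is finite, convex in $X$, and chordal by Lemma~\ref{lem:slices}. Its vertices therefore satisfy \eqref{eq:chordal} for the metric of $X$. Divide by $r_k$ and take the $\omega$-limit.
\end{proof}

\begin{thm} \label{thm:even}
Every cycle of symmetric flats in $Y$ has even length.
\end{thm}

\begin{proof}
Let $P_i \colon (\R^2, N_i) \to Y$ be such a cycle. Since consecutive flats share an axis, $N_i(0,1) = N_{i+1}(1,0)$. After rescaling the parameter on each shared axis, we may assume that $N_i(1,0) = N_i(0,1) = 1$ for all $i$.

By Lemma~\ref{lem:detour} and Theorem~\ref{thm:norms}, each $N_i$ is hexagonal. It is also invariant under the reflection $(s,t) \mapsto (s,-t)$. For any reflection of a regular hexagon, one eigenline passes through two opposite vertices, and the other passes through the midpoints of the two sides parallel to the first. If $(1,0)$ is a vertex of the unit ball of $N_i$, it follows that the vertices are $(\pm 1, 0)$ and $(\pm \tfrac12, \pm 1)$, and so $N_i$ equals
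\[ N(s,t) := \max \bigl\{ |t|,\ |s| + \tfrac12 |t| \bigr\}. \]
Otherwise, $N_i$ equals $N'(s,t) := N(t,s)$. To prove the theorem, it is enough to show that $N_i \ne N_{i+1}$ for all $i$.

Suppose that $N_i = N_{i+1}$. Then there are isometric embeddings $P, Q \colon (\R^2, N) \to Y$ with $P(t,0) = Q(0,t)$ for all $t$. Indeed, if the common norm is $N$, take $P = P_{i+1}$ and $Q = P_i$. If it is $N'$, take $P(s,t) = P_i(t,s)$ and $Q(s,t) = P_{i+1}(t,s)$. Consider the six points
\begin{align*}
p &= P(0,2), & x &= P(1,0) = Q(0,1), & z &= Q(\tfrac12, 0), \\
q &= P(0,-2), & y &= P(-1,0) = Q(0,-1), & z' &= Q(-\tfrac12, 0).
\end{align*}
Computing in $P$, we see that $d(p,q) = 4$, that $d(x,y) = 2$, and that $x$ and $y$ are midpoints of $p$ and $q$. Computing in $Q$, we see that $d(z,z') = 1$, and that each of $z, z'$ is at distance $1$ from each of $x, y$.

In particular, $d(x,z) + d(z,y) = d(x,y)$. The detour inequality now gives $d(p,z) \le 2$ and $d(q,z) \le 2$, so $z$ is a midpoint of $p$ and $q$. The same is true of $z'$. However,
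\[ d(x,y) + d(z,z') = 3 \quad \text{and} \quad d(x,z) + d(y,z') = d(x,z') + d(y,z) = 2. \]
This contradicts Lemma~\ref{lem:midpoints}.
\end{proof}

In a right-angled Coxeter group, the reflections provide the required symmetry.

\begin{example} \label{ex:squares}
Let $n \ge 3$ be odd. Suppose that a finite simplicial graph $\Gamma$ has pairs of non-adjacent vertices $\{u_i, v_i\}$, for $i \in \Z/n\Z$, such that consecutive pairs are the two diagonals of an induced $4$-cycle. Then the right-angled Coxeter group $W_\Gamma$ does not embed in a CB-group.

To see this, suppose that it does, and let $a_i = u_i v_i$. Then $a_i$ and $a_{i+1}$ form a basis of a subgroup isomorphic to $\Z^2$. Conjugation by $u_i$ inverts $a_i$ and fixes $a_{i+1}$, so the norm $\tau$ on this subgroup is symmetric. The embeddings \eqref{eq:periodic} form a cycle of symmetric flats of length $n$, contrary to Theorem~\ref{thm:even}.
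\end{example}

\section{Commuting non-amenable subgroups} \label{sec:nonamenable}

The argument of Example~\ref{ex:squares} uses torsion, so it does not pass to subgroups of finite index. In this section we obtain symmetric flats from the symmetry of a random walk under time reversal. This proves part (2) of the Main Theorem.

\begin{thm} \label{thm:nonamenable}
Let $G$ act properly on a bounded-degree graph $X$ with convex balls. Let $n \ge 3$, and let $H_i$, for $i \in \Z/n\Z$, be non-amenable subgroups of $G$ such that every element of $H_i$ commutes with every element of $H_{i+1}$. Then $n$ is even.
\end{thm}

\begin{proof}
We construct a cycle of symmetric flats of length $n$ in an asymptotic cone of $X$. Fix a vertex $o$. As the action is proper and $X$ has bounded degree, there is a constant $C > 1$ such that
\begin{equation} \label{eq:growth}
\# \{ g \in G \mid d(o,go) \le R \} \le C^{R+1} \quad \text{for all } R \ge 0.
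\end{equation}

Every non-amenable group has a finitely generated non-amenable subgroup, so we may assume that each $H_i$ is finitely generated. Let $\mu_i$ be the uniform probability measure on a finite generating set of $H_i$ that is closed under inversion, and let $L$ be the largest value of $d(o,go)$ over all of these generators. By Kesten's theorem \cite{Kes59}, convolution by $\mu_i$ has norm less than one on $\ell^2(H_i)$. Hence there is some $0 < \rho < 1$ such that
\begin{equation} \label{eq:kesten}
\mu_i^{*m}(g) \le \rho^m \quad \text{for all } i, \text{ all } m \ge 0 \text{ and all } g \in G.
\end{equation}

Let $g_{i,j}$, for $i \in \Z/n\Z$ and $j \in \Z$, be independent random elements, with $g_{i,j}$ of law $\mu_i$. Define $\gamma_i \colon \Z \to H_i$ by $\gamma_i(0) = 1$ and $\gamma_i(j) = \gamma_i(j-1) g_{i,j}$. For $(a,b) \in \Z^2$ and $v, w \in \Z^2$, set
\[ \phi_i(a,b) = \gamma_i(a) \gamma_{i+1}(b) o \quad \text{and} \quad D_i(v,w) = d(\phi_i(v), \phi_i(w)). \]
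Since $H_i$ and $H_{i+1}$ commute,
\begin{equation} \label{eq:increments}
D_i\bigl((a,b),(a',b')\bigr) = d\bigl(o,\ [\gamma_i(a)^{-1}\gamma_i(a')]\, [\gamma_{i+1}(b)^{-1}\gamma_{i+1}(b')]\, o \bigr).
\end{equation}
The two bracketed elements are independent. As the measures are symmetric, their laws are $\mu_i^{*|a-a'|}$ and $\mu_{i+1}^{*|b-b'|}$. Thus the law of \eqref{eq:increments} depends only on $i$, $|a-a'|$ and $|b-b'|$. We also see that $D_i(v,w) \le L \|v-w\|_1$.

\begin{claim} \label{claim:shape}
For each $i$, there is a symmetric norm $N_i$ on $\R^2$ such that, for all $v, w \in \Z^2$, the ratio $D_i(kv,kw)/k$ converges in probability to $N_i(w-v)$ as $k \to \infty$.
\end{claim}

\begin{proof}
Fix $v \in \Z^2$. By \eqref{eq:increments} and the triangle inequality, the variables $D_i(jv,kv)$, for $0 \le j < k$, form a stationary, subadditive, non-negative and integrable process. Kingman's theorem \cite{Kin68} shows that $D_i(0,kv)/k$ converges almost surely. Changing finitely many of the $g_{i,j}$ and $g_{i+1,j}$ translates the points $\phi_i(kv)$, for all large $k$, by one fixed element of $G$. This does not affect the limit. By Kolmogorov's zero-one law, the limit is almost surely a constant, which we denote by $N_i(v)$.

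The variable $D_i(kv,kw)$ has the same law as $D_i(0,k(w-v))$, which gives the stated convergence. It follows that $N_i$ is subadditive and homogeneous on $\Z^2$, that it is invariant under changing the sign of either coordinate, and that $N_i(v) \le L\|v\|_1$. It therefore extends to a seminorm on $\R^2$ with the same symmetries.

It remains to bound $N_i$ from below. Choose $\epsilon > 0$ with $C^\epsilon \rho < 1$. Let $v = (a,b) \in \Z^2$ be non-zero, and let $m = \max\{|a|,|b|\}$. By conditioning on the shorter of the two walks and using \eqref{eq:kesten}, we see that $\gamma_i(ka)\gamma_{i+1}(kb)$ takes any given value with probability at most $\rho^{km}$. By \eqref{eq:growth}, the probability that $D_i(0,kv) \le \epsilon k m$ is then at most $C (C^\epsilon \rho)^{km}$, which tends to zero. Hence $N_i(v) \ge \epsilon \|v\|_\infty$ on $\Z^2$, and so on all of $\R^2$.
\end{proof}

Let $v, w \in \Q^2$. As $r$ runs through the factorials, the vectors $rv$ and $rw$ eventually lie in $\Z^2$, and Claim~\ref{claim:shape} shows that $D_i(rv,rw)/r \to N_i(w-v)$ in probability. There are only countably many triples $(i,v,w)$. A diagonal argument therefore gives a subsequence $(r_k)$ of the factorials along which, almost surely, all of these limits hold. Fix an outcome for which they do.

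Let $Y$ be an asymptotic cone of $X$ with base points $o_k = o$ and scales $r_k$, and define
\[ P_i \colon \R^2 \to Y, \qquad P_i(s,t) = \bigl( \phi_i(\lfloor r_k s \rfloor, \lfloor r_k t \rfloor) \bigr)_k. \]
The map $P_i$ is Lipschitz, and it is isometric for $N_i$ on $\Q^2$. It is therefore an isometric embedding of $(\R^2, N_i)$. Both $P_i(0,t)$ and $P_{i+1}(t,0)$ are represented by the sequence $\gamma_{i+1}(\lfloor r_k t \rfloor) o$. Thus the $P_i$ form a cycle of symmetric flats, and $n$ is even by Theorem~\ref{thm:even}.
\end{proof}

Recall that the \textit{graph product} of groups indexed by the vertices of a simplicial graph $\Gamma$ is the quotient of their free product in which the groups at adjacent vertices are made to commute. For graph products of non-abelian free groups, Theorem~\ref{thm:nonamenable} is the only obstruction.

\begin{cor} \label{cor:raag}
Let $A$ be a graph product of finitely generated non-abelian free groups over a finite simplicial graph $\Gamma$. The following are equivalent:
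\begin{enumerate}
\item $\Gamma$ is bipartite;
\item $A$ is systolic;
\item $A$ is weakly systolic;
\item some finite-index subgroup of $A$ acts properly on a bounded-degree graph with convex balls.
\end{enumerate}
\end{cor}

\begin{proof}
The group $A$ is a right-angled Artin group. Its defining graph is obtained from $\Gamma$ by replacing each vertex with an independent set and each edge with a complete bipartite graph. If $\Gamma$ is bipartite, then so is this graph, and the Salvetti complex of $A$ is a compact nonpositively curved VH-complex. Hence (1) implies (2) by \cite{EP13}. Systolic complexes are weakly systolic, and weakly systolic complexes have convex balls, so (2) implies (3) and (3) implies (4).

Suppose that a finite-index subgroup $A' < A$ is as in (4). The intersection of $A'$ with each vertex group is a non-abelian free group, and the intersections at adjacent vertices commute. By Theorem~\ref{thm:nonamenable}, $\Gamma$ has no odd cycle. Thus (4) implies (1).
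\end{proof}

\begin{example} \label{ex:pentagon}
Let
\[ A = \bigl\langle\, a_i, b_i \ \ (i \in \Z/5\Z) \bigm| [a_i,a_{i+1}],\ [a_i,b_{i+1}],\ [b_i,a_{i+1}],\ [b_i,b_{i+1}] \,\bigr\rangle \]
be the graph product of free groups of rank two over a $5$-cycle. Its defining graph has no triangles, so $A$ is the fundamental group of a nonpositively curved square complex with one vertex, ten edges and twenty squares. By Corollary~\ref{cor:raag}, no finite-index subgroup of $A$ embeds in a weakly systolic group, or in any CB-group. Theorem~\ref{thm:nonamenable} gives the same conclusion for the $2$-dimensional right-angled Coxeter group obtained by placing the free product of three groups of order two at each vertex of the $5$-cycle.
\end{example}

\end{document}
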